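# Sizes of optimal three-dimensional optical orthogonal codes with arbitrary correlation constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study three-dimensional $(u\times v\times w,k,\lambda_a,\lambda_c)$ optical orthogonal codes whose auto-correlation $\lambda_a$ may exceed the cross-correlation $\lambda_c$. Let $J$ be the Johnson bound for correlation $\lambda_c$. For $\lambda_c\ge3$ we prove that every code has at most $(1+2k^2/(uvw))J$ codewords, whatever $\lambda_a$ is. Hence the optimal size is asymptotic to $J$ for every fixed weight. For $\lambda_c\in\{1,2\}$ and large $uvw$ we prove that the optimal size is
$$J\Big(1+\Big(\frac{\lambda_a}{k}\Big)^{\lambda_c-1}\min\Big\{\frac{\lambda_a}{\sqrt{uv}},\frac{k}{uv}\Big\}\Big)$$
up to a factor $e^{O(\sqrt{\ln k})}$. For $\lambda_c=2$ an error factor of essentially this size is unavoidable. The results include one- and two-dimensional codes.

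## 1. Introduction

Optical orthogonal codes (OOCs) were introduced by Chung, Salehi and Wei [4] as signature sequences for optical code-division multiple access. The size of a code is the number of users it supports. Small auto-correlation allows a receiver to synchronize, and small cross-correlation allows it to separate users. Two- and three-dimensional codes spread the pulses over wavelengths and spatial channels as well as over time.

Let $1\le\lambda_c<k\le uvw$ and $1\le\lambda_a\le k$. A *3-D $(u\times v\times w,k,\lambda_a,\lambda_c)$-OOC* is a family of $u\times v\times w$ $(0,1)$-arrays of weight $k$, called *codewords*, such that for any codewords $A,B$ and any $s\in\mathbb Z_w$,
$$\sum_{i,j,l}A(i,j,l)B(i,j,l+s)\le\begin{cases}\lambda_a&\text{if }A=B\text{ and }s\ne0,\\ \lambda_c&\text{if }A\ne B.\end{cases}$$
The third coordinate is read modulo $w$. Let $\Phi=\Phi(u\times v\times w,k,\lambda_a,\lambda_c)$ be the largest size of such a code. Taking $u=1$ or $u=v=1$ gives 2-D or 1-D OOCs. Throughout, $(x)_j=x(x-1)\cdots(x-j+1)$ and
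$$m=uv,\qquad n=uvw,\qquad t=\lambda_c+1,\qquad J=\frac{(n)_t}{w\,(k)_t}.$$

When $\lambda_a\le\lambda_c$, the Johnson bound gives $\Phi\le J$. The auto-correlation vanishes under the restriction of at most one pulse per plane (AM-OPP). For that class, Wang and Chang [16], following Shum [13], found the exact optimal size for weight three and $\lambda_c=1$. For general weights, Chee recently proved the following result and an analogue for codes with at most one pulse per wavelength.

**Theorem 1.1 ([3]).** *If $\lambda_a=\lambda_c$ and $k\ge\lambda_c+2$ are fixed, then $\Phi=(1+o(1))J$ as $n\to\infty$.*

Yang and Fuja observed that more users can be supported when $\lambda_a>\lambda_c$. Their general upper bound is as follows.

**Theorem 1.2 ([17]).** *If $m=1$ and $\lambda_a\ge\lambda_c$, then $\Phi\le\lambda_aJ$.*

Later work on $\lambda_a>\lambda_c$ mostly treats $\lambda_c=1$, either for small weights (see, e.g., [6, 8, 10]) or for conflict-avoiding codes, where $\lambda_a=k$ [14]. Huczynska and Ng [7] survey the subject and point out that Theorem 1.2 overcounts when $\lambda_c\ge2$. As far as we know, the true gain $\Phi/J$ has not been determined for general parameters.

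In this paper we determine this gain for all parameters and large $n$. We find it asymptotically when $\lambda_c\ge3$, and up to a factor $k^{o(1)}$ otherwise. For $\lambda_c\in\{1,2\}$ put
$$y=\Big(\frac{\lambda_a}{k}\Big)^{\lambda_c-1}\min\Big\{\frac{\lambda_a}{\sqrt m},\frac km\Big\}.\tag{1}$$

- If $\lambda_c\ge3$, then $\Phi\le(1+2k^2/n)J$. Thus the factor $\lambda_a$ in Theorem 1.2 can be replaced by $1+o(1)$ for all weights $k=o(\sqrt n)$. For fixed $k$, $\Phi=(1+o(1))J$.
- If $\lambda_c\le2$, then $e^{-O(\sqrt{\ln k})}(1+y)\le\Phi/J\le1+17y$ for large $n$.
- If $\lambda_c=2$, $\lambda_a=k$, $m\le\sqrt k$ and $n\ge k^5$, then $\Phi=(n/k)^2\exp(-(\ln k)^{1/2+o(1)})$.

Section 2 describes the codes by translation classes, and Section 3 proves the upper bounds. Section 4 introduces auxiliary configurations, called templates, and turns them into codes. Section 5 gives two algebraic constructions. The main theorems are assembled in Section 6, and Section 7 contains concluding remarks.

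## 2. Combinatorial description

Let $I_m=\{0,\dots,m-1\}$. We identify a codeword with a $k$-subset $A$ of $X=I_m\times\mathbb Z_w$, and call the sets $\{i\}\times\mathbb Z_w$ the *rows*. Translation by $s\in\mathbb Z_w$ acts on the second coordinate. With $r_A(s)=|A\cap(A+s)|$, the two constraints become
$$r_A(s)\le\lambda_a\quad(s\ne0),\qquad |A\cap(B+s)|\le\lambda_c\quad(A\ne B).$$
So $\Phi$ depends on $u,v$ only through $m$. We write $\Phi(m\times w)$ when $k,\lambda_a,\lambda_c$ are understood, and we abbreviate $a=\lambda_a$.

A *$j$-class* is a translation orbit of ordered $j$-tuples of distinct points. It *occurs* in $A$ if one of its tuples lies in $A$. Every orbit has length $w$, so there are $N=(n)_t/w$ $t$-classes. The cross-correlation constraint says exactly that no $t$-class occurs in two codewords.

For a code with $M$ codewords we put $\Gamma=M/J$, so that $M(k)_t=\Gamma N$.

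**Lemma 2.1.** *Every code has the following properties.*

(1) *For $j\le t$, at most $U_j=(n-j)_{t-j}/(k-j)_{t-j}$ codewords contain a translate of a given $j$-set.*

(2) $\Gamma(\Gamma-1)N\le\sum_A\sum_{s\ne0}(r_A(s))_t$.

**Proof.** (1) Translate each such codeword so that it contains the given set. No ordered $(t-j)$-tuple of further points lies in two of these translates.

(2) For a $t$-class, let $\mu$ be the number of its tuples in the codeword in which it occurs, with $\mu=0$ if there is none. Then $\sum\mu=\Gamma N$ and $\sum\mu(\mu-1)=\sum_A\sum_{s\ne0}(r_A(s))_t$. Now use $(\sum\mu)^2\le N\sum\mu^2$. ∎

The next two operations are standard; for the first, see [1].

**Construction 2.2.**

(1) (Folding) $\Phi(gm\times w)\ge\Phi(m\times gw)$. *If $\lambda_a\le\lambda_c$, then $\Phi(gm\times w)\ge g\,\Phi(m\times gw)$.*

(2) (Stretching) *If $w\ge2w'$, then $\Phi(m\times w)\ge\Phi(m\times w')$.*

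**Proof.** (1) Send $(i,c+gz)$ to $((i,c),z)$, where $0\le c<g$. A new shift by $s$ is an old shift by $gs$. If $\lambda_a\le\lambda_c$, we may use all the sets $A+c$, $0\le c<g$, as codewords.

(2) Represent the time slots by $0,\dots,w'-1$. Two differences of such integers that agree modulo $w$ are equal, and a nonzero difference remains nonzero modulo $w'$. ∎

We use the following consequence of Kahn's edge-colouring theorem. Repeated edges are allowed.

**Theorem 2.3 ([9]; see also [3]).** *For every $s$ and $\varepsilon>0$ there is $\delta>0$ with the following property. Suppose that a hypergraph has $E$ edges, each of size at most $s$, all degrees at most $\Delta$, and all codegrees of distinct vertices at most $\delta\Delta$. Then it has a matching with at least $E/((1+\varepsilon)\Delta)$ edges.*

The next lemma is Chee's argument [3], applied to codewords of auto-correlation at most one.

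**Lemma 2.4.** *For fixed $k$ and all $\lambda_a,\lambda_c$, we have $\Phi\ge(1-o(1))J$ as $n\to\infty$, uniformly in $m$ and $w$.*

**Proof.** If $r_A(s)\ge2$ for some $s\ne0$, then $A$ contains a set $\{\alpha,\beta,\alpha+s,\beta+s\}$ with $\alpha\ne\beta$. There are $O(n^{j-1})$ such sets of size $j$, for $j=2,3,4$. So all but $O(n^{k-1})$ of the $k$-sets satisfy $r_A(s)\le1$ for every $s\ne0$.

Take the translation orbits of $t$-sets as vertices. For each of these $k$-sets, take the orbits of its $t$-subsets as an edge. All degrees are at most $\Delta=w\binom{n-t}{k-t}$.

Let $T,T'$ be $t$-sets in different orbits. At most $t^2$ translates of $T'$ meet $T$, and each has a point outside $T$. Each of the other translates has $t\ge2$ points outside $T$. Hence $O(n^{k-t-1})$ $k$-sets contain $T$ and a translate of $T'$, and all codegrees are $O(\Delta/n)$.

Theorem 2.3 gives a matching of size $(1-o(1))\binom nk/\Delta=(1-o(1))J$. This matching is a code. ∎

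## 3. Upper bounds

A codeword can use fewer $t$-classes than usual only if it repeats a 2-class. For $t\ge4$ the repetition forces it to use special $t$-classes, which are scarce.

**Lemma 3.1.** *If $\lambda_c\ge3$, then $\Gamma\le1+2k^2/n$.*

**Proof.** Fix a pair $(\alpha,\beta)$ in each of the $m(n-1)$ 2-classes $\kappa$. For $s\in\mathbb Z_w$ put
$$T(\kappa,s)=\{\alpha,\beta,\alpha+s,\beta+s\}.$$
Suppose $\kappa$ occurs in $A$, and choose one pair of $A$ in $\kappa$. Every pair of $A$ in $\kappa$ is obtained from it by a unique shift $s$, and then $A$ contains a translate of $T(\kappa,s)$. So at least $k(k-1)$ indices $(\kappa,s)$ have this property for each codeword. By Lemma 2.1(1),
$$Mk(k-1)\le\sum_{\kappa,s}U_{|T(\kappa,s)|}.$$

The set $T(\kappa,s)$ has size two only if $s=0$, or if $s=w/2$ and $\beta=\alpha+s$. This accounts for at most $m(n-1)+m$ indices. It has size three only if $\beta=\alpha\pm s$, which accounts for at most $2m(w-1)$ indices. There are at most $m(n-1)w$ indices in all.

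Now $Jk(k-1)=m(n-1)U_2$, $U_3/U_2\le k/n$ and $U_4/U_2\le k^2/n^2$. Therefore
$$\Gamma\le1+\frac1{n-1}+\frac{2k}n+\frac{wk^2}{n^2}\le1+\frac{2k^2}n.\qquad∎$$

**Lemma 3.2.** *If $\lambda_c=1$, then $\Gamma\le1+\min\{(a-1)/\sqrt m,\ (k-1)/m\}$.*

**Proof.** Here $N=m(n-1)$. For $s\ne0$, a codeword with $r_A(s)>0$ uses the class of $((i,0),(i,s))$ for some $i$. So there are at most $m$ such codewords. Lemma 2.1(2) gives
$$\Gamma(\Gamma-1)\le\frac{(w-1)a(a-1)}{n-1}\le\frac{a(a-1)}m.$$
This is impossible if $\Gamma>1+(a-1)/\sqrt m$, because then $\Gamma>a/\sqrt m$.

For the second bound, let $A$ meet $\rho_A$ rows, and choose one point of $A$ in each of them. The pairs that start at a chosen point belong to $\rho_A(k-1)$ different classes. Of these classes, $k-\rho_A$ lie within a row. Hence
$$\sum_A\rho_A(k-1)\le N,\qquad\sum_A(k-\rho_A)\le m(w-1)\le N/m.$$
It follows that $Mk(k-1)\le N+(k-1)N/m$. ∎

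**Lemma 3.3.** *If $\lambda_c=2$, then $\Gamma\le1+17\min\{a^2/(k\sqrt m),\ a/m\}$.*

**Proof.** Here $N=m(n-1)(n-2)$. Call the intersection of a codeword with a row a *piece*, and let $S$ be the sum of $b(b-1)$ over all pieces, where $b$ is the size of the piece. Then $S=\sum_A\sum_{s\ne0}r_A(s)$, so Lemma 2.1(2) gives
$$\Gamma(\Gamma-1)\le a^2S/N.\tag{2}$$

There are $m(w-1)$ 2-classes within rows. By Lemma 2.1(1), pieces of size two therefore contribute at most
$$2m(w-1)\frac{n-2}{k-2}\le\frac{6N}{mk}$$
to $S$.

For a piece of size $b\ge3$, let $c$ be the number of 3-classes occurring in it. The sum of $c$ over all pieces is at most $m(w-1)(w-2)\le N/m^2$. Fixing the first point of a triple shows that $c\ge(b-1)(b-2)$. The Cauchy–Schwarz argument of Lemma 2.1(2), applied to this piece alone, shows that $(b)_3^2\le c\,((b)_3+a^2(b)_2)$. Thus
$$b(b-1)\le3c\qquad\text{and}\qquad b(b-1)\le c\Big(\frac1{b-2}+\frac{a^2}{(b-2)^2}\Big).\tag{3}$$

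Put $z=a/m$. By (2) and the first inequality in (3),
$$\Gamma(\Gamma-1)\le\frac{6a^2}{mk}+\frac{3a^2}{m^2}\le6z+3z^2.$$
Hence $\Gamma\le1+6z$.

Next put $x=a^2/(k\sqrt m)$ and $\theta=k/\sqrt m$. A piece with $1\le b-2\le\theta$ has $b(b-1)\le2\theta b$. Such pieces contribute at most $2\theta kM\le9\theta\Gamma N/k^2$ to $S$. By (3), pieces with $b-2>\theta$ contribute at most $(1/\theta+a^2/\theta^2)N/m^2$. So (2) yields
$$\Gamma(\Gamma-1)\le6x+9\Gamma x+x+x^2.$$
If $\Gamma>1+17x$, then $\Gamma(\Gamma-1)>17\Gamma x\ge7x+9\Gamma x+x^2$, a contradiction. ∎

For $\lambda_c=2$ there is a further obstruction: few codewords can contain three points of a short arithmetic progression. Difference sets of configurations without collinear triples were studied in [5, 15]. We derive the estimate we need from Raghavan's version of the Freiman–Ruzsa theorem, stated here for $\mathbb Z$.

**Theorem 3.4 ([12]).** *Let $S\subset\mathbb Z$ be finite with $|S+S|\le K|S|$. For some $f=O(\ln(3K)\ln\ln(3K))$, the set $S$ is covered by at most $e^f$ translates of a set $W=\psi(Q\cap\mathbb Z^d)$ with $|W|\le e^f|S|$. Here $d\le f$, $Q\subset\mathbb R^d$ is a centrally symmetric convex body, and $\psi:\mathbb Z^d\to\mathbb Z$ is a homomorphism.*

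**Lemma 3.5.** *There is an absolute constant $c>0$ such that the following holds for all large $b$. If a $b$-set $S\subset\mathbb Z$ contains no three distinct elements $z,z+i\xi,z+j\xi$ with integers $\xi$ and $0<i<j\le b$, then*
$$|S-S|\ge b\exp\big(c\sqrt{\ln b}/\ln\ln b\big).$$

**Proof.** Let $|S-S|=Kb$. The Plünnecke–Ruzsa inequality gives $|S+S|\le K^2b$. Take $f\ge1$ and $W=\psi(Q\cap\mathbb Z^d)$ from Theorem 3.4.

For any centrally symmetric convex body $Q'$ and any $R\ge1$, the set $RQ'\cap\mathbb Z^d$ is covered by $(2R+1)^d$ translates of $Q'\cap\mathbb Z^d$. To see this, take a maximal subset whose nonzero differences lie outside $Q'$. The translates of $Q'/2$ centred at its points are disjoint and lie in $(R+\frac12)Q'$, so it has at most $(2R+1)^d$ points. In particular, $|W+W|\le5^fe^fb$.

Put $L=\lceil3\cdot5^fe^{2f}\rceil$, and suppose that $b>e^f(2L+1)^f$. Then $|W|>(2L+1)^f$. The covering estimate with $Q'=Q/L$ shows that $\psi((Q/L)\cap\mathbb Z^d)$ contains some $\xi\ne0$. Hence $i\xi\in W$ for $0\le i<L$.

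Some translate of $W$ contains a set $S'\subset S$ of size at least $e^{-f}b$. The $L$ sets $S'+i\xi$, $0\le i<L$, lie in one translate of $W+W$, and their sizes sum to at least $3|W+W|$. So three of them share a point. Since $L\le b$, this gives a forbidden triple.

Consequently $\ln b\le f+f\ln(2L+1)=O(f^2)$. As $f=O(\ln(3K)\ln\ln(3K))$, the assertion follows. ∎

**Lemma 3.6.** *There is an absolute constant $c>0$ such that, for $\lambda_c=2$, large $k$, $m\le\sqrt k$ and $n\ge k^5$,*
$$\Phi\le(n/k)^2\exp\big(-c\sqrt{\ln k}/\ln\ln k\big).$$

**Proof.** Discard every codeword that has three distinct points $z,z+i\xi,z+j\xi$ in one row, with $0<i<j\le k$. These triples form at most $nk^2$ classes, so at most $nk^2\le n^2/k^3$ codewords are discarded.

In a remaining codeword, the pieces of size at least $k/(2m)\ge\sqrt k/2$ contain at least $k/2$ points in total. Regard such a piece, of size $b$, as a subset of $\{0,\dots,w-1\}$ and apply Lemma 3.5. Reduction modulo $w$ at most halves its difference set. So the piece has at least $bF$ nonzero differences in $\mathbb Z_w$, where $F=\exp(c'\sqrt{\ln k}/\ln\ln k)$ and $c'>0$ is absolute.

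Thus at least $kF/2$ 2-classes within rows occur in each remaining codeword. There are fewer than $n$ such classes, and each occurs in at most $U_2\le2n/k$ codewords. Hence at most $4n^2/(k^2F)$ codewords remain. ∎

## 4. Templates

In this section $t\in\{2,3\}$. We construct one configuration with few $t$-classes and then pack its homomorphic images.

A *template* is a $k$-subset $\Omega$ of $I_q\times\mathbb Z^D$ in which no row contains three collinear points. Rows, classes and $r_\Omega(s)$ are defined as before, with translations from $\mathbb Z^D$.

Identify $(i,x)$ with $(e_i,x)\in\mathbb Z^{q+D}$, where the $e_i$ are the standard basis vectors of $\mathbb Z^q$. No three of the resulting points are collinear. For a $t$-class occurring in $\Omega$, the $t-1$ differences from the first point are therefore linearly independent. Their rational span is the *direction* of the class.

Classes with the same direction cannot be placed independently, so Theorem 2.3 does not apply to classes directly. The next construction treats them together.

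**Construction 4.1.** *Let $\Omega\subset I_q\times\mathbb Z^D$ be a template with $r_\Omega(s)\le a$ for all $s\ne0$. Among the $t$-classes occurring in $\Omega$, suppose that at most $H$ have any given direction, and that $L_h$ meet exactly $h$ rows. Let $m\ge q$ and*
$$\gamma=\min_{h:\,L_h>0}\frac{(m)_h}{4HL_h}.$$
*Then $\Phi(m\times P)\ge\gamma P^{t-1}/3$ for every sufficiently large prime $P$.*

**Proof.** Implied constants may depend on $\Omega$ and $m$, but not on $P$. Put $M=\gamma P^{t-1}$.

*Placements and charts.* A *placement* consists of an injection $\pi:I_q\to I_m$ and a homomorphism $\varphi:\mathbb Z^{q+D}\to\mathbb Z_P$. It sends $(i,x)$ to $(\pi(i),\varphi(e_i,x))$. Let $E$ be the number of placements.

For a direction $\Pi$, let $R_\Pi$ be the set of rows met by classes of that direction. The *$\Pi$-chart* of a placement consists of the label $\Pi$, the restriction of $\pi$ to $R_\Pi$, and the restriction of $\varphi$ to $\Pi\cap\mathbb Z^{q+D}$. There are $Z_\Pi=(m)_{|R_\Pi|}P^{t-1}$ $\Pi$-charts, and each belongs to $E/Z_\Pi$ placements.

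A $\Pi$-chart sends each class of direction $\Pi$ to a *position* in $I_m^t\times\mathbb Z_P^{t-1}$. The position lists the images of the $t$ rows and of the $t-1$ differences. Two distinct charts *conflict* if they reach a common position.

Any fixed linearly independent integer vectors remain independent modulo large $P$. This gives two facts.

(a) Let a class of direction $\Pi$ meet $h$ rows. At most $Z_\Pi/((m)_hP^{t-1})$ charts send it to a given position, and none does unless that position has exactly $h$ distinct rows. In particular, each chart conflicts with $O(1)$ others.

(b) Two charts with different directions belong together to $O(E/P^t)$ placements, because the two directions span a space of dimension at least $t$.

*Choosing compatible charts.* Put $\delta_\Pi=M/Z_\Pi\le1/4$. Mark each $\Pi$-chart independently with probability $2\delta_\Pi$. By (a), the expected number of marked charts reaching a given position with $h$ distinct rows is at most
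$$\frac{2ML_h}{(m)_hP^{t-1}}\le\frac1{2H}.$$
A chart reaches at most $H$ positions. So, with probability at least $\delta_\Pi$, a given $\Pi$-chart is marked and conflicts with no marked chart. In that event we *retain* it, subject to one more independent coin chosen so that the probability of retention is exactly $\delta_\Pi$. Retained charts never conflict.

Call two charts *near* if their distance in the conflict graph is at most two. Each chart is near $O(1)$ charts. Two families of charts are retained independently if no member of one is near a member of the other.

Call a placement *good* if $\varphi$ is injective on $\Omega-\Omega\subset\mathbb Z^{q+D}$ and no two of its charts are near. There are $O(P^{t-1})$ near pairs, so by (b) all but $O(E/P)$ placements are good. A good placement *survives* if all its charts are retained. This happens with probability $\delta=\prod_\Pi\delta_\Pi$, which does not depend on $P$.

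*Degrees.* Put $\Delta=\delta E/M$, which has order $E/P^{t-1}$. For a $\Pi$-chart $c$, let $Y_c$ count the good placements through $c$ whose other charts are all retained. Then
$$\mathbb E\,Y_c\le\frac E{Z_\Pi}\cdot\frac\delta{\delta_\Pi}=\Delta.$$
Two terms of this count are independent unless a chart other than $c$ in one placement is near a chart other than $c$ in the other. By (b), each term is thus independent of all but $O(E/P^t)$ terms. Hence $\operatorname{Var}Y_c=O(\Delta^2/P)$, and $\Pr(Y_c>2\Delta)=O(1/P)$.

Discard each surviving placement that has a chart $c$ with $Y_c>2\Delta$. The expected number discarded is $O(E/P)$. So for some outcome at least $(1-o(1))\delta E=(1-o(1))M\Delta$ placements remain.

Regard them as edges on the set of charts. Degrees are at most $2\Delta$, and codegrees are $O(\Delta/P)$ by (b). Theorem 2.3 gives a matching of size at least $M/3$.

*The code.* Take the images of $\Omega$ under the placements in the matching. Since each $\varphi$ is injective on $\Omega-\Omega$, each image has $k$ points and auto-correlation at most $a$. If a $t$-class occurred in two images, the two placements would have equal or conflicting charts. Both are impossible. ∎

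For the rest of the paper, let $\ell=\lceil\sqrt{\ln k}\,\rceil$, and fix a prime $p$ with $e^\ell\le p\le2e^\ell$. Thus $p^\ell\ge k$. The letter $\Lambda$ denotes a quantity $e^{O(\ell)}$, with an absolute implied constant, which may change from line to line.

We now build a template. Each row lies on a sphere, as in Behrend's construction [2], and different rows have largely different sets of differences.

**Lemma 4.2.** *Let $k$ be sufficiently large, $a\ge p$, $1\le q\le k/a$ and $\nu=k^2/(aq^2)$. There is a template $\Omega\subset I_q\times\mathbb Z^D$ such that $r_\Omega(s)\le a$ for $s\ne0$ and*
$$H\le\Lambda,\qquad L_h\le\Lambda\,q^{2h-1}\nu^{t-1}.$$

**Proof.** Note that $1\le\nu\le k^2$. Let $f$ and $d$ be the least positive integers with $p^f\ge q$ and $p^d\ge p^4\nu$, and put $D=d+f$. Then
$$D\le3\ell+4,\qquad p^f\le pq,\qquad p^d\le p^5\nu.$$

Identify $\mathbb F_p^D$ with the polynomials of degree less than $D$. Choose distinct $\theta_i\in\mathbb F_{p^f}$ for $i\in I_q$. For each $i$, choose a $d$-dimensional subspace of polynomials vanishing at $\theta_i$, and let $V_i\subset\{0,\dots,p-1\}^D$ be its set of representatives. Then $|V_i-V_i|\le2^Dp^d$. A nonzero polynomial has fewer than $D$ roots, so each nonzero integer vector lies in fewer than $D$ of the sets $V_i-V_i$.

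The squared Euclidean norm takes at most $Dp^2$ values on $V_i$. Since $p\ge2D$ for large $k$, some sphere contains a subset $S_i\subset V_i$ of size $\sigma=\lceil p\nu\rceil$. No three points of $S_i$ are collinear.

Keep each point $(i,x)$ with $x\in S_i$ independently with probability $\eta=2k/(q\sigma)\le2/p$. By Chebyshev's inequality, at least $k$ points are kept with probability at least $1-2/k$.

Fix $s\ne0$. There are at most $D\sigma$ pairs $\{(i,x),(i,x+s)\}$ with $x,x+s\in S_i$. They are pairwise disjoint, because $S_i$ has no three collinear points. The expected number of kept pairs is at most $D\sigma\eta^2\le4Da/p$. So at least $a$ of them are kept with probability at most
$$(4eD/p)^a\le2^{-p}.$$
Only $(2p)^D=e^{O(\ell^2)}$ vectors $s$ need to be considered. Hence some outcome has at least $k$ points and auto-correlation at most $a$. Let $\Omega$ consist of any $k$ of its points.

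All difference vectors in $\mathbb Z^{q+D}$ have coordinates in $(-p,p)$. A subspace of dimension at most two contains at most $(2p)^2$ such vectors, since some projection onto two coordinates is injective on it. The $t-1$ differences determine a class that meets more than one row. For a class within a row, they leave fewer than $D$ choices of row. Thus $H\le D(2p)^4$.

Finally, a class meeting $h$ rows has at most $3q^h$ possible sequences of rows. Fix its first point. Each later point has at most $(2p)^D$ possibilities if it lies in a new row, and at most $2^Dp^d$ otherwise. Therefore
$$L_h\le3q^h(2p)^{D(h-1)}(2^Dp^d)^{t-h}\le\Lambda\,q^{2h-1}\nu^{t-1}.\qquad∎$$

**Lemma 4.3.** *Let $\lambda_c\in\{1,2\}$, let $k$ be sufficiently large, and suppose $y\ge p$. Then $\Phi\ge yJ/\Lambda$ whenever $n$ is sufficiently large in terms of $k$.*

**Proof.** By (1), we have $a\ge p$ and $m\le k$. Put
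$$q=\lfloor\min\{\sqrt m,k/a\}\rfloor,\qquad g=\lfloor m/q^2\rfloor\ge m/(2q^2).$$
Choose a prime $P$ with $gw/4\le P\le gw/2$. For fixed $k$ there are finitely many choices of $a$ and $q$, and $P\ge n/(4k)$ tends to infinity with $n$.

Apply Construction 4.1 to the template of Lemma 4.2, with $q^2$ rows in place of $m$. Since $(q^2)_h\ge q^{2h}/2$ for $h\le\min\{q,3\}$, we have $\gamma\ge q/(\Lambda\nu^{t-1})$. Adding rows cannot decrease $\Phi$, so Construction 2.2 gives
$$\Phi(m\times w)\ge\Phi(q^2\times gw)\ge\Phi(q^2\times P)\ge\frac q\Lambda\Big(\frac P\nu\Big)^{t-1}\ge\frac q\Lambda\Big(\frac{an}{k^2}\Big)^{t-1}.$$
On the other hand, $y\le2qa^{t-1}/(mk^{t-2})$ and $J\le5mn^{t-1}/k^t$. Hence $yJ\le10q(an/k^2)^{t-1}$. ∎

## 5. Algebraic constructions

The codes in this section exist as soon as $n$ is polynomial in $k$. Both constructions use the following encoding. If $4RP\le n$, map
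$$(x,z)\in\{0,\dots,R-1\}\times\{0,\dots,P-1\}\quad\text{to}\quad x+2Rz\in\mathbb Z_n.\tag{4}$$
This map is injective. Moreover, the difference of two images determines the difference of the two points, and hence their difference in $\mathbb Z\times\mathbb Z_P$.

The first construction is a variant of the polynomial codes of Moreno, Zhang, Kumar and Zinoviev [11].

**Lemma 5.1.** *If $\lambda_c\ge3$, $\lambda_a\ge\lambda_c-1$ and $n\ge8k^2$, then $\Phi\ge22^{-t}J$.*

**Proof.** By Construction 2.2(1), it suffices to treat $m=1$ and $\lambda_a=\lambda_c-1$. Write $\lambda=\lambda_c$, and choose a prime $P$ with $n/(8k)\le P\le n/(4k)$. Consider the polynomials
$$F(x)=c(x+kj)^\lambda+G(x)$$
over $\mathbb Z_P$, where $c\ne0$, $0\le j<\lfloor P/k\rfloor$, $\deg G\le\lambda-2$ and $G(0)=0$. Encode their graphs on $\{0,\dots,k-1\}$ by (4), with $R=k$.

Suppose $|s|<k$ and $F(x+s)-F'(x)$ is constant. The top two coefficients give $c=c'$ and $s+k(j-j')\equiv0\pmod P$. Thus $s=0$ and $j=j'$, and then $F=F'$.

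In every other case, $F(x+s)-F'(x)$ takes each value at most $\lambda$ times, and at most $\lambda-1$ times if $F=F'$. So we have a code. Its size is at least $P^\lambda/(4k)\ge n^\lambda/(4\cdot8^\lambda k^t)$, while $J\le e^tn^\lambda/k^t$. ∎

**Lemma 5.2.** *If $\lambda_c=2$, $\lambda_a=k$, $k$ is sufficiently large and $n\ge k^5$, then $\Phi\ge n^2/(\Lambda k^2)$.*

**Proof.** By Construction 2.2(1), we may take $m=1$. Let $D$ be least with $p^D\ge p^3k$. As in Lemma 4.2, some sphere contains a $k$-set $S\subset\{0,\dots,p-1\}^D$.

Put $R=(2p)^D\le\Lambda k$ and $\iota(x)=\sum_{j=0}^{D-1}x_j(2p)^j$. For $x,x'\in S$, the integer $\iota(x)-\iota(x')$ determines $x-x'$.

Choose a prime $P$ with $n/(8R)\le P\le n/(4R)$. For large $k$ we have $P>k^3>2p^2$. So for any three distinct points $x,x',x''$ of $S$, the vectors $x'-x$ and $x''-x$ are independent modulo $P$. A random homomorphism $\varphi:\mathbb Z^D\to\mathbb Z_P^2$ makes them dependent with probability at most $2/P$. We can therefore fix $\varphi$ so that their images are independent for every triple.

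For each $\alpha\in\mathbb Z_P^2$, encode $\{(\iota(x),\alpha\cdot\varphi(x)):x\in S\}$ by (4). If a 3-class occurs in the codewords belonging to $\alpha$ and $\alpha'$, then
$$(\alpha-\alpha')\cdot\varphi(x'-x)=(\alpha-\alpha')\cdot\varphi(x''-x)=0$$
for some triple of $S$. Thus $\alpha=\alpha'$. We obtain $P^2\ge n^2/(\Lambda k^2)$ codewords. ∎

## 6. Main result

Recall that $m=uv$, $n=uvw$ and $\Phi=\Phi(u\times v\times w,k,\lambda_a,\lambda_c)$.

**Theorem 6.1.** *Let $\lambda_c\ge3$. For all $u,v,w,k$ and $\lambda_a$,*
$$\Phi\le\Big(1+\frac{2k^2}{n}\Big)J.$$
*For fixed $k$, we have $\Phi=(1+o(1))J$ as $n\to\infty$, uniformly in the other parameters. If $\lambda_a\ge\lambda_c-1$, then $\Phi\ge22^{-\lambda_c-1}J$ for all $n\ge8k^2$.*

**Proof.** Combine Lemmas 3.1, 2.4 and 5.1. ∎

**Theorem 6.2.** *Let $\lambda_c\in\{1,2\}$, and define $y$ by (1). There are an absolute constant $C$ and a function $n_0(k)$ such that, whenever $n\ge n_0(k)$,*
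$$e^{-C\sqrt{\ln k}}\,(1+y)J\le\Phi\le(1+17y)J.$$
*The upper bound holds for all $n$.*

**Proof.** The upper bound follows from Lemmas 3.2 and 3.3. If $k$ is sufficiently large and $y\ge p$, the lower bound follows from Lemma 4.3. Otherwise $y<p$, or $y\le k$ with $k$ bounded by an absolute constant. In both cases $1+y\le\frac12e^{C\sqrt{\ln k}}$ for a suitable $C$, and Lemma 2.4 gives $\Phi\ge J/2$. ∎

For $\lambda_c=2$ and $\lambda_a=k$, the quantity $yJ$ has order $(n/k)^2$. The last theorem shows that the factor $e^{-C\sqrt{\ln k}}$ in Theorem 6.2 cannot be replaced by $\exp(-(\ln k)^{1/2-\varepsilon})$ for any $\varepsilon>0$.

**Theorem 6.3.** *There are absolute constants $c,C>0$ such that, for all sufficiently large $k$, all $uv\le\sqrt k$ and all $n\ge k^5$,*
$$\frac{n^2}{k^2}\,e^{-C\sqrt{\ln k}}\le\Phi(u\times v\times w,k,k,2)\le\frac{n^2}{k^2}\,e^{-c\sqrt{\ln k}/\ln\ln k}.$$

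**Proof.** Combine Lemmas 5.2 and 3.6. ∎

## 7. Concluding remarks

Taking $u=v=1$ shows how far the Yang–Fuja bound is from the truth. For 1-D codes of large length, the gain $\Phi/J$ is as follows.

| Cross-correlation | Theorem 1.2 | Actual gain |
|---|---|---|
| $\lambda_c=1$ | at most $\lambda_a$ | $\lambda_a\,k^{o(1)}$ |
| $\lambda_c=2$ | at most $\lambda_a$ | $(1+\lambda_a^2/k)\,k^{o(1)}$ |
| $\lambda_c\ge3$ | at most $\lambda_a$ | $1+o(1)$ |

In particular, when $\lambda_c=2$, an auto-correlation of $o(\sqrt k)$ brings no asymptotic gain.

We have not determined the leading constant of $\Phi$ when $\lambda_a>\lambda_c$ and $\lambda_c\le2$. We also do not know whether the lower bound in Theorem 6.2 always holds with $n_0(k)$ polynomial in $k$. The preprint [12] is used only for the upper bound in Theorem 6.3. The polynomial Freiman–Ruzsa conjecture for $\mathbb Z$ would give $f=O(\ln(3K))$ in Theorem 3.4 and remove the factor $\ln\ln k$ from that bound.
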